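\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\N}{\mathbb N}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}

\title{A short proof of the fat minor conjecture for $K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albrechtsen, Distel and Georgakopoulos showed that graphs without a $K$-fat
$K_{2,t}$ minor are quasi-isometric to $K_{2,t}$-minor-free graphs, with
constants depending only on $K$ and $t$. We give a short, self-contained proof.
The graph is cut along distance layers chosen by the pigeonhole principle, and
the pieces that remain serve as the branch sets of a fat model. The argument
also lowers the multiplicative distortion from $O(t^{12}K)$ to $O(t^5K)$.
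\end{abstract}

\noindent\textbf{Keywords:} coarse graph theory, quasi-isometry, fat minor,
layering partition.

\smallskip
\noindent\textbf{MSC 2020 Classification:} 05C83, 05C12, 05C63, 51F30.

\section{Introduction}

Coarse graph theory asks which features of a graph remain visible when distances
are known only up to a quasi-isometry. The role of minors is taken over by
\emph{$K$-fat minors}, whose models must keep their parts at distance at least
$K$ from one another, except where a path attaches to a branch set (see
Section~\ref{sec:prelim}). Georgakopoulos and Papasoglu proposed that excluding
a fat minor is, on a large scale, the same as excluding a minor.

\begin{conjecture}[\cite{GP}]\label{conj}
Given a finite graph $J$ and $K\in\N$, there are constants $M,A$ for which each
graph without a $K$-fat $J$ minor admits an $(M,A)$-quasi-isometry to a
$J$-minor-free graph.
\end{conjecture}

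The conjecture fails in general \cite{DHIM,AD}, and already for $K_{2,2,2}$ and
$K_{4,4}$ \cite{ADG2}. It holds for cycles and stars \cite{GP}, for $K_{2,3}$
\cite{CDNRV,FP}, for $K_4$ \cite{AJKW}, and for disjoint unions of cycles
\cite{ABBD}. Albrechtsen, Distel and Georgakopoulos established it for all the
graphs $K_{2,t}$, and it is their theorem that we reprove.

\begin{theorem}[\cite{ADG}]\label{thm:main}
Let $t,K\in\N$. There are $M,A\in\N$ such that each graph without a $K$-fat
$K_{2,t}$ minor is $(M,A)$-quasi-isometric to a $K_{2,t}$-minor-free graph.
\end{theorem}

For $t,K\ge1$ our proof gives $(M,A)=(204t^5K+1,\,1)$, where \cite{ADG} has $M$
of order $t^{12}K$. It covers infinite graphs, and it also yields the structural
form of the theorem (Theorem~\ref{thm:partition}). Chakraborty and Vax\`es
\cite{CV} have since shown, for finite graphs, that one can take $M=1$. Their
argument starts from the partition built in \cite{ADG}, so it does not replace
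that construction.

\subsection{Proof approach}

Regard the distance from a root as height. As one climbs, the strands of the
graph merge and split. We cut the graph at heights near which no merge and no
relevant split takes place. Such heights exist by the pigeonhole principle,
because without a fat $K_{2,t}$ there are only boundedly many strands to keep
track of. We then delete a few layers at each cut. The components that remain
are the branch sets of a fat model, and geodesics crossing the deleted layers
are its branch paths.

Several ingredients come from \cite{ADG}: the aim of a partition whose
$2$-connected subgraphs are fat minors, the use of near-components, and the
separate treatment of components that attach to only one bag. The counting
lemmas of Section~\ref{sec:cones} are variants of \cite[Lemmas~5.1--5.3]{ADG},
and our pigeonhole step does the job of their merging lemma. The cones we use
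come from the layering partitions of \cite{BCD}, and bounding a layer by means
of a fat $K_{2,t}$ goes back to \cite{CDNRV,BBEGLPS}.

What is new is the way of cutting, and the model it produces. In \cite{ADG} the
bags are built by a recursion that maintains three invariants. Branch sets are
then assembled from truncated bags, `undergrowths' and `tentacles', and their
distances are estimated case by case. Here each cut is chosen independently of
the others, so there is no invariant to maintain. Branch sets are components, so
they are connected by definition, and fatness follows from one local argument.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and may be infinite, and $0\in\N$. For standard terms see
\cite{Diestel}. We identify a component with its vertex set, and call a vertex
set \emph{connected} if it induces a connected subgraph.

\subsection{Distances}

Distances $d(\cdot,\cdot)$ and diameters are measured in the whole graph $G$
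unless a subscript says otherwise. For $X\subseteq V(G)$, the set $B(X,r)$
consists of the vertices at distance at most $r$ from $X$, and
$N(X):=B(X,1)\setminus X$.

Fix an integer $\lambda\ge1$. Two vertices are \emph{near-connected in $X$} if
they are the ends of a sequence in $X$ whose consecutive terms are at distance
at most $\lambda$. The classes of this equivalence relation are the
\emph{near-components} of $X$. Distinct near-components are more than $\lambda$
apart.

\subsection{Fat minors}

A \emph{model} of $J$ in $G$ consists of disjoint connected \emph{branch sets}
$U_x$, for $x\in V(J)$, and internally disjoint $U_x$--$U_y$ \emph{branch paths}
$E_{xy}$, for $xy\in E(J)$, each avoiding all other branch sets. It is
\emph{$K$-fat} if any two of these sets and paths are at least $K$ apart, except
for the pairs $U_x,E_{xy}$. If such a model exists, $J$ is a \emph{$K$-fat
minor} of $G$. So is then every minor of $J$: to contract a connected subgraph
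of $J$, take the union of its branch sets and branch paths.

\subsection{Quasi-isometries and graph-partitions}

A map $\varphi\colon V(G)\to V(H)$ is an \emph{$(M,A)$-quasi-isometry} if every
vertex of $H$ is within distance $A$ of its image and, for all $u,v\in V(G)$,
\[
M^{-1}d(u,v)-A\;\le\; d_H(\varphi(u),\varphi(v))\;\le\; M\,d(u,v)+A .
\]
Let $(V_x)_{x\in I}$ be a partition of $V(G)$ into non-empty \emph{bags}. Its
\emph{quotient} is the graph $H$ on $I$ in which two \emph{nodes} $x\ne y$ are
adjacent if $G$ has a $V_x$--$V_y$ edge. The partition is \emph{$R$-bounded} if
every bag has diameter at most $R$. In that case the map $\varphi$ sending each
vertex to the node of its bag is an $(R+1,1)$-quasi-isometry, because it is
surjective and
\[
d_H(\varphi(u),\varphi(v))\;\le\; d(u,v)\;\le\;
(R+1)\,d_H(\varphi(u),\varphi(v))+R .
\]

\section{Structure of the proof of Theorem~\ref{thm:main}}

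We prove the following version of \cite[Theorem~3.1]{ADG}.

\begin{theorem}\label{thm:partition}
Let $t\ge2$ and $K\ge1$. If $G$ has no $K$-fat $K_{2,t}$ minor, then $G$ has a
$204t^5K$-bounded partition with quotient $H$ such that every $2$-edge-connected
subgraph of $H$ is a $K$-fat minor of $G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:partition}]
A $1$-fat model is $0$-fat, so we may assume $K\ge1$. Let $t\ge2$, and take $H$
as above. Then $G$ is $(204t^5K+1,1)$-quasi-isometric to $H$. Every finite
$2$-connected minor of $H$ is a minor of a $2$-connected subgraph of $H$, and
hence a $K$-fat minor of $G$. So $H$ has no $K_{2,t}$ minor.

If $t=0$, then $G$ has diameter less than $K$. If $t=1$, then each component of
$G$ has diameter less than $3K$, since a geodesic of length $3K$ cut into thirds
gives a $K$-fat $K_{2,1}$. In both cases take the components of $G$ as bags.
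\end{proof}

The same argument recovers \cite[Corollary~3.2]{ADG}.

\begin{corollary}
Let $t\ge2$ and $K\ge1$, and let $\mathcal J$ be a set of finite $2$-connected
graphs with $K_{2,t}\in\mathcal J$. A graph with no $K$-fat minor in
$\mathcal J$ is $(204t^5K+1,1)$-quasi-isometric to a graph with no minor in
$\mathcal J$. \qed
\end{corollary}

It suffices to prove Theorem~\ref{thm:partition} for each component. So from now
on $G$ is connected and has a root $o$. The \emph{height} of a vertex is its
distance from $o$, and $X[a,b)$ denotes the set of vertices of $X$ with height
in $[a,b)$. A path is \emph{descending} if the height drops at each step.

A \emph{cone at height $m$} is a component $C$ of the subgraph induced by the
vertices of height at least $m$. We write $m_C:=m$, and call the set
$\partial C$ of its vertices of height $m$ its \emph{base}. A path that meets
$C$ and never goes below height $m$ lies in $C$. In particular, every vertex of
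$C$ has a descending path to $\partial C$ inside $C$.

A \emph{cutting} of $G$ assigns to every cone $C$ two integers $p_C,n_C$ with
\[
m_C<p_C\le n_C-3\lambda .
\]
The number $n_C$ determines the following objects.
\begin{itemize}
\item The \emph{slab} of $C$ is $S_C:=C[m_C,n_C)$. The \emph{children} of $C$
are the cones at height $n_C$ contained in $C$.
\item A child $D$ is \emph{narrow} if $N(D)$ lies in one near-component of
$S_C$, and \emph{wide} otherwise.
\item $T_C$ is the union of the bases of the wide children, and $\hat C$ is the
union of $S_C$, $T_C$ and the narrow children.
\end{itemize}
Let $C^*$ be the union of the slabs of $C$ and of its children. We call the
cutting \emph{$R$-stable} if every cone $C$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item\label{low} vertices of $\partial C$ that are near-connected in $S_C$ are
near-connected in $C[m_C,p_C)$;
\item\label{up} vertices of $T_C$ that are near-connected in
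$\hat C[p_C,\infty)$ are near-connected in $\hat C[p_C+3\lambda,\infty)$;
\item\label{diam} every near-component of $C^*$ has diameter at most $R$.
\end{enumerate}
Thus the $3\lambda$ layers starting at height $p_C$ are not needed for any
connection between vertices of $\partial C$, nor for any between vertices of
$T_C$. Theorem~\ref{thm:partition} is immediate from the next two lemmas. Only
the second one uses an excluded minor.

\begin{lemma}\label{lem:model}
If $G$ has an $R$-stable cutting, then it has an $R$-bounded partition with
quotient $H$ such that every $2$-edge-connected subgraph of $H$ is a
$\lambda$-fat minor of $G$.
\end{lemma}

\begin{lemma}\label{lem:exists}
Let $t\ge2$, $K\ge1$ and $\lambda=17K$. If $G$ has no $K$-fat $K_{2,t}$ minor,
then it has a $204t^5K$-stable cutting.
\end{lemma}

\section{Proof of Lemma~\ref{lem:model}}

Let $\cc$ consist of the cone $V(G)$, its children, their children, and so on.
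In this section all cones are taken from $\cc$. Their slabs partition $V(G)$,
and an edge between different slabs joins some $S_C$ to the base of a child of
$C$. Define the \emph{band} and the \emph{gap} of $C$ by
\[
Z_C:=C[p_C,\,p_C+3\lambda),\qquad
\Gamma_C:=C[p_C+\lambda,\,p_C+2\lambda).
\]
Then
\begin{equation}\label{eq:band}
B(\Gamma_C,\lambda)\subseteq Z_C\subseteq S_C\setminus\partial C .
\end{equation}

Call a cone a \emph{founder} if it is $V(G)$ or a narrow child. Its
\emph{family} consists of itself, its wide children, their wide children, and so
on. The families partition $\cc$. For a family $\cf$ put
\[
G_\cf:=G-\bigcup_{C\in\cf}\Gamma_C .
\]
For $C\in\cf$, all neighbours of the set $C[p_C+2\lambda,\infty)$ lie in
$\Gamma_C$. Hence
\begin{equation}\label{eq:sep}
\text{a component of $G_\cf$ that meets $C[p_C+2\lambda,\infty)$ is contained
in it.}
\end{equation}

\paragraph{The partition.}
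Let $C\in\cf$. The sets $C[m_C,p_C)$ and $\hat C[p_C+3\lambda,\infty)$ avoid all
bands of $\cf$. Indeed, they avoid $Z_C$, and outside $S_C$ they contain only
base vertices and narrow children of $C$, which meet no band of $\cf$. By
\eqref{eq:band}, vertices that are near-connected in either set therefore lie in
the same component of $G_\cf$. So \ref{low} and \ref{up} allow the following
definitions.
\begin{itemize}
\item For $v\in S_C$, let $\varphi(v)$ be the component of $G_\cf$ containing
those vertices of $\partial C$ that are near-connected to $v$ in $S_C$. (A
descending path from $v$ leads to one.)
\item For $v\in Z_C$, let $\psi(v)$ be the component of $G_\cf$ containing those
vertices of $T_C$ that are near-connected to $v$ in $\hat C[p_C,\infty)$. If
there are none, put $\psi(v):=\emptyset$.
\end{itemize}
Both maps are constant on connected subsets of $Z_C$, and $v\in\varphi(v)$ for
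$v\in\partial C$.

The \emph{nodes of $\cf$} are the components of $G_\cf$ that meet the base of a
cone in $\cf$. Nodes of different families are regarded as distinct. The bag of
a node $x$ is $V_x:=\varphi^{-1}(x)$. These bags are non-empty and partition
$V(G)$. Let $H$ be the quotient.

\paragraph{The bags are bounded.}
Let $x$ be a node of a family $\cf$ with founder $D$. By \ref{diam}, it is
enough to place $V_x$ in a near-component of some $C^*$.

Suppose that $x$ meets $\partial D$. The ball $B(o,m_D)$ is connected and avoids
the gaps of $\cf$, so $\partial D\subseteq x$. By \eqref{eq:sep}, $x$ meets no
other cone of $\cf$. Hence $V_x=S_D$. If $D=V(G)$, this is a connected subset of
$D^*$. If $D$ is a narrow child of $C$, then $S_D$ lies in the near-component of
$C^*$ that contains $N(D)$.

Otherwise $x$ meets $T_C$ for some $C\in\cf$. By \eqref{eq:sep}, $x$ lies in
$C[p_C+2\lambda,\infty)$ and meets each wide child of $C$ only in its slab. So
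the only bases of $\cf$ that $x$ meets are in $T_C$, and every vertex of $V_x$
is near-connected in $C^*$ to a vertex of $x\cap T_C$. Any two vertices of
$x\cap T_C$ are joined by a path in $x$, which leaves $C^*$ only inside narrow
children of $C$. Each visit to a narrow child can be bypassed, since the
neighbours of that child are near-connected in $S_C$. Thus $V_x$ lies in one
near-component of $C^*$.

\paragraph{Edges between families are bridges.}
Adjacent vertices of a slab lie in the same bag. So every edge of $H$ comes from
an edge $uv$ of $G$ with $u\in S_C$ and $v\in\partial D$, for a child $D$ of
some $C$. If $D$ is wide, this edge of $H$ joins two nodes of the same family.
If $D$ is narrow, then $D$ is a union of bags, because $D$ and its descendants
form a union of families. As $\varphi$ is constant on $N(D)$ and on
$\partial D$, the edge is then a bridge of $H$.

Consequently every $2$-edge-connected subgraph of $H$ lies in the subgraph
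$H_\cf$ induced by the nodes of one family $\cf$. It remains to find a
$\lambda$-fat model of $H_\cf$.

\paragraph{The fat model.}
Each node of $\cf$ is its own branch set. For each edge of $H_\cf$, choose an
edge $uv$ of $G$ that gives rise to it, with $u\in S_C$, $v\in T_C$ and
$C\in\cf$. Put $x:=\varphi(u)$ and $y:=\varphi(v)$. Take a descending path from
$v$ through $u$ to $\partial C$. The only gap it meets is $\Gamma_C$, so its
part below this gap lies in $x$ and its part above lies in $y$. Let $E_{xy}$ be
its subpath between heights $p_C+\lambda-1$ and $p_C+2\lambda$. This is an
$x$--$y$ path in $B(\Gamma_C,1)$ with interior in $\Gamma_C$.

Let $C\in\cf$, and let $A$ be a branch set or branch path that contains a vertex
$z\in Z_C$. We claim that $\varphi(z)$ and $\psi(z)$ identify $A$:
\begin{enumerate}[label=(\alph*)]
\item\label{a} if $A$ is a branch set and $z$ is below $\Gamma_C$, then
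$A=\varphi(z)$;
\item\label{b} if $A$ is a branch set and $z$ is above $\Gamma_C$, then
$A=\psi(z)$;
\item\label{c} if $A$ is a branch path, then it joins $\varphi(z)$ to $\psi(z)$.
\end{enumerate}
For \ref{a}, descend from $z$ to $\partial C$; no gap is met on the way. In
\ref{b}, we have $A\subseteq C[p_C+2\lambda,\infty)$ by \eqref{eq:sep}. Being a
node, $A$ meets a base of $\cf$, and so it meets a wide child of $C$. Follow a
path in $A$ from $z$ until it first enters a wide child. This is a path from $z$
to $T_C$ in $\hat C[p_C,\infty)$, so $A=\psi(z)$. In \ref{c}, we have
$A\subseteq Z_C$ because the bands are disjoint. So $\varphi$ and $\psi$ are
constant on $A$, and we apply \ref{a} and \ref{b} to its ends.

Now let $A\ne A'$ be branch sets or branch paths, and let $P$ be a path of
length less than $\lambda$ from $z\in A$ to $z'\in A'$. Then $P$ meets
$B(\Gamma_C,1)$ for some $C\in\cf$, since either one of $A,A'$ is a branch path
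or they are different components of $G_\cf$. By \eqref{eq:band}, $P$ lies in
$Z_C$. Hence
\[
\varphi(z)=\varphi(z')=:x\qquad\text{and}\qquad\psi(z)=\psi(z')=:y ,
\]
and by the claim each of $A,A'$ is $x$, $y$ or $E_{xy}$. If both were branch
sets, then \ref{a} and \ref{b} would put $z$ and $z'$ on opposite sides of
$\Gamma_C$, more than $\lambda$ apart. So one of them is $E_{xy}$ and the other
is $x$ or $y$, which is the permitted exception. The model is $\lambda$-fat.
\qed

\section{Cones and $K$-fat $K_{2,t}$ minors}\label{sec:cones}

In this section and the next, $t\ge2$, $K\ge1$, $\lambda=17K$, and $G$ has no
$K$-fat $K_{2,t}$ minor. A set is \emph{scattered} if its vertices are pairwise
at least $7K$ apart.

\begin{lemma}\label{lem:theta}
Let $X,Y\subseteq V(G)$ be connected with $d(X,Y)\ge3K$. Then every scattered
subset of $Y\cap B(X,3K)$ has fewer than $t$ vertices.
\end{lemma}

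\begin{proof}
Otherwise, join $t$ of its vertices to $X$ by shortest paths. These are shortest
$X$--$Y$ paths, of length $3K$, and they are pairwise at least $7K-6K=K$ apart.
Cut each into three subpaths of length $K$. With $X$, $Y$ and the middle thirds
as branch sets, and the outer thirds as branch paths, we get a $K$-fat model of
$K_{2,t}$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $C$ be a cone at height $m$. There is a set $W\subseteq\partial C$ with
$|W|<t$ and $\partial C\subseteq B(W,7K)$. For every $n>m$, the set $C[m,n)$ has
fewer than $t$ near-components, each of diameter at most
$(t-1)(2(n-m)+31K)$.
\end{lemma}

\begin{proof}
Every scattered subset of $\partial C$ has fewer than $t$ vertices. For
$m\ge3K$ this is Lemma~\ref{lem:theta} with $X=B(o,m-3K)$ and $Y=C$, and for
$m<3K$ the base has diameter less than $7K$. Let $W$ be a maximal scattered
subset of $\partial C$.

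By descending to the base, we see that each $v\in C[m,n)$ is near-connected in
$C[m,n)$ to some $w_v\in W$ with $d(v,w_v)\le\rho:=n-m+7K$. This bounds the
number of near-components. If $u$ and $v$ are near-connected in $C[m,n)$, then
$w_u$ and $w_v$ are joined by a sequence in $W$ with steps of length at most
$2\rho+\lambda$. Once repetitions are removed, it has at most $t-2$ steps. So
$d(u,v)\le(t-1)(2\rho+\lambda)$, as claimed.
\end{proof}

\begin{lemma}\label{lem:wide}
Let $C$ be a cone, and suppose that $n_C\ge m_C+10K$. Then every scattered
subset of $T_C$ has fewer than $t^3$ vertices.
\end{lemma}

\begin{proof}
Write $m=m_C$ and $n=n_C$, and take $W$ from Lemma~\ref{lem:base}. For $a\in W$,
let $A_a$ be the near-component of $S_C$ containing $a$. Let $X_a$ and $Y_a$ be
the components containing $a$ of the subgraphs induced by
\[
B(a,7K)\cup A_a[m,\,n-3K+1)\qquad\text{and}\qquad
B(a,7K)\cup A_a\cup C[n,\infty),
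\]
respectively. If $A_a\ne A_b$, then $d(X_a,Y_b)\ge3K$. Indeed, the sets
$B(A_a,7K)$ and $B(A_b,7K)$ are more than $\lambda-14K=3K$ apart, and no vertex
of $X_a$ has height above $n-3K$.

Let $v$ lie in the base of a wide child $D$. A descending path from $v$ to
$\partial C$ ends in $B(a,7K)$ for some $a\in W$. Apart from $v$ it lies in
$A_a$, so $v\in B(X_a,3K)$. As $D$ is wide, it has a neighbour in
$S_C\setminus A_a$. A descending path from that neighbour to $\partial C$ ends
in $B(b,7K)$ for some $b\in W$ and lies in $A_b$. Hence $A_b\ne A_a$ and
$D\subseteq Y_b$.

So $T_C$ is covered by the fewer than $t^2$ sets $Y_b\cap B(X_a,3K)$ with
$A_a\ne A_b$, and Lemma~\ref{lem:theta} applies to each of them.
\end{proof}

\section{Proof of Lemma~\ref{lem:exists}}

We use the pigeonhole principle in the following form.
\begin{itemize}
\item[$(*)$] Let $k\ge1$ and
$A\subseteq X_0\subseteq X_1\subseteq\dots\subseteq X_k$, where $A$ meets at
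most $k$ near-components of $X_0$. Then for some $j\in\{1,\dots,k\}$, vertices
of $A$ that are near-connected in $X_j$ are near-connected in $X_{j-1}$.
\end{itemize}
Indeed, the partitions of $A$ induced by the near-components of $X_0,\dots,X_k$
get coarser, and the number of classes cannot drop $k$ times.

Put $\ell:=3\lambda t^3=51t^3K$, and let $C$ be a cone at height $m$. By
Lemma~\ref{lem:base}, we may apply $(*)$ with
\[
A=\partial C,\qquad k=t-1,\qquad X_j=C[m,\,m+(j+1)\ell).
\]
This gives a number $n_C$ with $m+2\ell\le n_C\le m+t\ell$ such that vertices of
$\partial C$ that are near-connected in $S_C$ are near-connected in
$C[m,n_C-\ell)$.

Now $T_C$ and $\hat C$ are defined. Vertices from distinct near-components form
a scattered set, so by Lemma~\ref{lem:wide} we may apply $(*)$ with
\[
A=T_C,\qquad k=t^3,\qquad X_j=\hat C[n_C-3\lambda j,\,\infty).
\]
For the resulting $j$, put $p_C:=n_C-3\lambda j$. Then \ref{up} holds. Moreover
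$m<n_C-\ell\le p_C\le n_C-3\lambda$, so we have defined a cutting, and it
satisfies \ref{low}.

Finally, $C^*\subseteq C[m,m+2t\ell)$. By Lemma~\ref{lem:base}, each
near-component of $C^*$ has diameter at most
\[
(t-1)(4t\ell+31K)\le4t^2\ell=204t^5K .
\]
This is \ref{diam}, and it completes the proof of Lemma~\ref{lem:exists} and of
Theorems~\ref{thm:partition} and~\ref{thm:main}. \qed

\section{The approximation algorithm}

Fix $t\ge2$, and let $G$ be any finite connected graph. Since $|\cc|\le|V(G)|$
and each step only computes distances, components and near-components, the
construction can be attempted in polynomial time. One can also test in
polynomial time whether $H$ has a $K_{2,t}$ minor \cite{RS}. If an application
of $(*)$ finds no $j$, or a bag has diameter above $204t^5K$, or $H$ has a
$K_{2,t}$ minor, then our proof shows that $G$ has a $K$-fat $K_{2,t}$ minor.
Otherwise we have a $(204t^5K+1,1)$-quasi-isometry to a $K_{2,t}$-minor-free
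graph. This is the dichotomy that \cite[Section~8]{ADG} uses to approximate the
least distortion of an embedding into a $K_{2,t}$-minor-free graph, so the
present construction can be used there as well.

\end{document}
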